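\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bcp{\mathbb C\mathbb P}
\def\bi{\mathbf i}
\def\eps{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The first eigenvalue of a toric manifold]{The first eigenvalue of a toric manifold by calculus on the polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legendre and Sena-Dias bounded the first eigenvalue $\lambda_1$ of a toric K\"ahler manifold in terms of the number of lattice points of its moment polytope, and showed that only the Fubini--Study metric attains the bound. We give a short proof of both results in action--angle coordinates. The bound comes from the divergence theorem and holds as soon as the polytope contains two lattice points. Equality forces the lattice points to be affinely independent, and the metric can then be read off. We also give a direct, quantitative proof of their theorem that the invariant eigenvalue $\lambda_1^T$ is unbounded.
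\end{abstract}
\maketitle

\section{Introduction}

A toric K\"ahler manifold is encoded by a convex polytope and a convex function on it, so one may ask how much the polytope alone says about the spectrum of the Laplacian. Upper bounds for the smallest positive eigenvalue $\lambda_1$ go back to Hersch \cite{H} for $S^2$ and to Bourguignon--Li--Yau \cite{BLY} for projective manifolds. See \cite{AGL} for an extension to vector bundles and \cite{K,Y} for higher eigenvalues. In \cite{LS}, Legendre and Sena-Dias obtained an explicit bound in the toric case and determined when it is attained. The purpose of this note is to give simpler proofs of their theorems.

\begin{theorem}\label{bound}
Let $(M^{2n},\omega,g)$ be a compact toric K\"ahler manifold with moment polytope $P\subset\bR^n$. For $k>0$ put $N_k+1=\sharp(P\cap\bZ^n/k)$. Whenever $N_k\geq1$,
$$
\lambda_1(g)\leq\frac{2nk(N_k+1)}{N_k}.
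$$
In particular, if $P$ is integral (its vertices lie in $\bZ^n$) and $N=N_1$, then $\lambda_1(g)\leq 2n(N+1)/N$.
\end{theorem}

In \cite{LS} the bound is stated for all integers $k$ beyond a threshold $k_0(P)$. Theorem \ref{bound} contains that statement: if $P$ contains a cube of side $\ell$ with edges parallel to the axes, then $N_k\geq1$ for all $k\geq2/\ell$.

\begin{theorem}\label{rigid}
Suppose that $P$ is integral and that $\lambda_1(g)=2n(N+1)/N$. Then there is an equivariant symplectomorphism from $M$ to $\bcp^n$ which takes $g$ to the Fubini--Study metric.
\end{theorem}

As usual, equivariance is understood up to an automorphism of the torus. The integrality assumption can be dropped, see Remark \ref{nonintegral}. As observed in \cite{LS}, Theorem \ref{rigid} implies that the spectrum singles out the Fubini--Study metric among integral toric K\"ahler manifolds. A recent preprint of Liu--Xu \cite{LX} proves spectral rigidity among all compact K\"ahler manifolds, using the whole spectrum.

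The only earlier proof of Theorems \ref{bound} and \ref{rigid} that we know of is the one in \cite{LS}. For the bound, it approximates $P$ by rational polytopes of the same combinatorial type, constructs the associated projective embeddings, computes their cohomology classes and applies the theorem of \cite{BLY}. For the equality case, it uses a degree argument, a characterization of toric K\"ahler--Einstein metrics by eigenfunctions, and Guan's uniqueness theorem for extremal toric metrics.

None of these steps is needed here. We keep the test functions of \cite{BLY}, but define them only where the torus acts freely. Their total energy density is twice the divergence of a map from the interior of $P$ to $P$, and the mean divergence of such a map is at most $n$. This gives the bound. For the equality case we use a product rule identity from \cite[\S4.3]{LS}. Applied at every lattice point, it produces a basis dual to the non-zero lattice points, and this determines the polytope and the metric together.

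Two other ingredients are borrowed. We center the test functions by minimizing a convex function, a standard way of finding balanced metrics (see \cite{D2}). The divergence estimate is the one used in Gromov's proof of the isoperimetric inequality \cite{Gr}.

The remaining theorem of \cite{LS} concerns the smallest positive eigenvalue $\lambda_1^T$ on torus-invariant functions. It generalizes a result of Abreu--Freitas \cite{AF} on $S^2$.

\begin{theorem}\label{invariant}
On a compact symplectic toric orbifold $(M,\omega,T)$,
$$
\inf_g\lambda_1^T(g)=0\qquad\text{and}\qquad\sup_g\lambda_1^T(g)=+\infty,
$$
where $g$ ranges over the toric K\"ahler metrics compatible with $\omega$.
\end{theorem}

For the infimum we use the same metrics as \cite{LS}. For the supremum we use a variant of their family, and replace their compactness argument by integration along segments, as in the classical proof of the Poincar\'e inequality on a convex set. This gives an explicit rate.

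Section \ref{background} recalls the standard description of toric metrics and the Rayleigh principle, on which everything else rests. Theorem \ref{invariant} is proved in Section \ref{secinv}. Theorems \ref{bound} and \ref{rigid} are proved in Section \ref{secbound}, which is independent of Section \ref{secinv}.

\section{Background}\label{background}

\subsection{Toric K\"ahler metrics}
We refer to \cite{De,LT,Gu,A1,A2,D1} for the facts in this subsection. Let $(M^{2n},\omega)$ be a compact connected symplectic toric orbifold, with torus $T=\bR^n/2\pi\bZ^n$, moment map $x$ and moment polytope
$$
P=\{x\in\bR^n: L_j(x)=\nu_j\cdot x+c_j\geq0,\ j=1,\dots,d\},
$$
where the $\nu_j\in\bZ^n$ are the labelled inward normals to the facets. The preimage $\mathring M$ of the interior $\mathring P$ is identified with $\mathring P\times T$ by action--angle coordinates $(x,\theta)$. If $M$ is a manifold, then $M\setminus\mathring M$ is a finite union of compact submanifolds of real codimension two, and the primitive edge vectors at each vertex of $P$ form a basis of $\bZ^n$.

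A \emph{symplectic potential} is a function $u$ on $P$ such that $u-\frac12\sum_jL_j\log L_j$ is smooth on $P$, and the restriction of $u$ to the relative interior of each face, $P$ included, has positive definite Hessian. For such a $u$,
$$
g_u=\sum_{i,j}\left(u_{ij}\,dx_i\otimes dx_j+u^{ij}\,d\theta_i\otimes d\theta_j\right)
$$
extends to a toric K\"ahler metric on $M$. Here $(u_{ij})$ is the Hessian of $u$ and $(u^{ij})$ is its inverse. Up to equivariant symplectomorphism, every toric K\"ahler metric is of this form. With $y=\partial u/\partial x$, the functions $y_j+\bi\theta_j$ are local holomorphic coordinates on $\mathring M$. The function $y$ is integrable on $P$, since its singularities are logarithmic.

The Fubini--Study metric on $\bcp^n$, normalized so that $\lambda_1=2(n+1)$, corresponds to the standard simplex and the potential
\begin{equation}\label{FS}
u_{FS}=\frac12\sum_{j=0}^nx_j\log x_j,\qquad x_0=1-x_1-\dots-x_n.
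\end{equation}

The volume form of $g_u$ is $dx\,d\theta$. We write $\av f$ for the mean of $f$ over $M$, which for an invariant function is its mean over $P$. For $v\in\bR^n$ we put $\|v\|^2=\sum u_{ij}v_iv_j$ and $\partial_v=\sum v_i\,\partial/\partial x_i$. The formula for $g_u$ gives, for any function $h$ of $x$,
\begin{equation}\label{rules}
\begin{gathered}
|v\cdot dy|^2=|v\cdot d\theta|^2=\partial_v(v\cdot y)=\|v\|^2,\\
\langle v\cdot dy,dh\rangle=\partial_vh,\qquad\langle v\cdot d\theta,dh\rangle=0.
\end{gathered}
\end{equation}

\subsection{The Rayleigh principle on $\mathring M$}
Our Laplacian is $\Delta=d^*d$. The next lemma is the familiar fact that sets of codimension two are negligible for the Sobolev space $H^1$.

\begin{lemma}\label{rayleigh}
Let $M$ be a toric K\"ahler manifold and let $f:\mathring M\to\bC$ be smooth and bounded, with $\av|df|^2<\infty$. Then
$$
\lambda_1\left(\av|f|^2-|\av f|^2\right)\leq\av|df|^2.
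$$
If equality holds, then $\Delta f=\lambda_1(f-\av f)$ on $\mathring M$.
\end{lemma}

\begin{proof}
This is the usual Rayleigh principle once we know that $f\in H^1(M)$. Let $\rho$ be the distance to $M\setminus\mathring M$ and put $\chi_\delta=\min\{1,\max\{0,\rho/\delta-1\}\}$. The form $d\chi_\delta$ is bounded by $1/\delta$ and supported in a set of volume $O(\delta^2)$. So the Lipschitz functions $\chi_\delta f$ stay bounded in $H^1(M)$ as $\delta\to0$. They converge to $f$ in $L^2$, hence $f\in H^1(M)$.
\end{proof}

\section{The invariant eigenvalue $\lambda_1^T$}\label{secinv}

In this section we prove Theorem \ref{invariant}. Recall that $\lambda_1^T$ is the infimum of $\av|df|^2/\av f^2$ over the non-zero smooth real invariant functions of mean zero.

\subsection{Making $\lambda_1^T$ small}
If $u$ is a symplectic potential, so is $u+\frac c2x_1^2$ for $c>0$. For the new potential $\|v\|^2\geq cv_1^2$, and so $|dx_1|^2\leq1/c$. Taking $f=x_1-\av x_1$ shows that $\lambda_1^T\to0$ as $c\to\infty$.

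\subsection{Making $\lambda_1^T$ large}
For $\eps>0$ let
$$
u_\eps=\frac12\sum_j\bigl(L_j\log L_j-(L_j+\eps)\log(L_j+\eps)\bigr),
$$
so that
$$
\|v\|^2=\frac12\sum_j\frac{\eps\,(\nu_j\cdot v)^2}{L_j(L_j+\eps)}.
$$
The Hessian along a face is given by the same sum, omitting the $L_j$ that vanish on the face. It is positive definite because the face is bounded. Thus $u_\eps$ is a symplectic potential.

Take $x,x'\in\mathring P$ and $0<t\leq\frac12$, and put $v=x'-x$ and $x(t)=x+tv$. Then
$$
L_j(x(t))\geq t\bigl(L_j(x)+L_j(x')\bigr)\geq t\,|\nu_j\cdot v|.
$$
Since $L_j+\eps\geq\sqrt{\eps L_j}$, at the point $x(t)$ we have $\|v\|^2\leq C\eps^{1/2}t^{-3/2}$, where $C=\sum_j(\max_PL_j)^{1/2}$. For a smooth invariant $f$, the inequality $|\partial_vf|\leq\|v\|\,|df|$ now gives
$$
\left|f(x)-f\left(\tfrac{x+x'}2\right)\right|\leq C^{1/2}\eps^{1/4}\int_0^{1/2}t^{-3/4}\,|df|(x(t))\,dt.
$$
We take $L^2$ norms for the uniform probability measure on $P\times P$. For fixed $x'$ and $t$, the homothety $x\mapsto x(t)$ maps $P$ into itself with Jacobian at least $2^{-n}$. So $|df|(x(t))$ has norm at most $(2^n\av|df|^2)^{1/2}$. By Minkowski's inequality, the left-hand side has norm at most
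$$
4\left(2^nC\eps^{1/2}\av|df|^2\right)^{1/2}.
$$
By symmetry in $x$ and $x'$, the norm of $f(x)-f(x')$ is at most twice this. When $\av f=0$, that norm equals $(2\av f^2)^{1/2}$. Therefore
$$
\lambda_1^T(g_{u_\eps})\geq\frac1{2^{n+5}\,C\sqrt\eps},
$$
and letting $\eps\to0$ completes the proof of Theorem \ref{invariant}.\qed

\section{The bound on $\lambda_1$ and its equality case}\label{secbound}

From now on $M$ is a manifold and $g=g_u$. Replacing $(\omega,g)$ by $(k\omega,kg)$ replaces $P$ by $kP$ and $\lambda_1$ by $\lambda_1/k$, so it is enough to treat $k=1$. We set $A=P\cap\bZ^n$ and assume only that $\sharp A=N+1\geq2$.

\subsection{The test functions}
For $t\in\bR^A$ and $a\in A$, define positive functions on $\mathring P$, with sum $1$, by
$$
p_a=\frac{e^{t_a+2a\cdot y}}{\sum_{b\in A}e^{t_b+2b\cdot y}}.
$$

\begin{lemma}\label{center}
There is a $t$ such that $\av p_a=1/(N+1)$ for all $a\in A$.
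\end{lemma}

\begin{proof}
Let $F(t)=\av\log\sum_ae^{t_a+2a\cdot y}$. Since $y$ is integrable, $F(t)-\max_at_a$ is bounded. Hence $F$ attains a minimum on the hyperplane $\sum t_a=0$. There the partial derivatives $\partial F/\partial t_a=\av p_a$ are all equal, and their sum is $1$.
\end{proof}

Fix such a $t$. For $a,b\in A$ put
$$
f_{ab}=\sqrt{p_ap_b}\;e^{\bi(a-b)\cdot\theta},\qquad\mu=\sum_{a\in A}p_a\,a.
$$
The $f_{ab}$ are the Bourguignon--Li--Yau test functions, written in action--angle coordinates. They are smooth and bounded on $\mathring M$. By integration in $\theta$ and Lemma \ref{center},
\begin{equation}\label{means}
\av f_{ab}=\frac{\delta_{ab}}{N+1},\qquad\text{while}\qquad\sum_{a,b}|f_{ab}|^2=1.
\end{equation}
By convexity $\mu$ maps $\mathring P$ to $P$. We write $\Div\mu=\sum\partial\mu_i/\partial x_i$.

\begin{lemma}\label{energy}
We have $\sum_{a,b}|df_{ab}|^2=2\Div\mu$ and $\av\Div\mu\leq n$.
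\end{lemma}

\begin{proof}
Differentiating $p_a$ gives $dp_a=2p_a\,(a-\mu)\cdot dy$, so
$$
df_{ab}=f_{ab}\bigl((a+b-2\mu)\cdot dy+\bi\,(a-b)\cdot d\theta\bigr).
$$
By \eqref{rules} and the parallelogram law,
$$
\sum_{a,b}|df_{ab}|^2=\sum_{a,b}p_ap_b\left(\|a+b-2\mu\|^2+\|a-b\|^2\right)=4\sum_ap_a\|a-\mu\|^2.
$$
On the other hand, since $\sum dp_a=0$,
$$
\Div\mu=\sum_a\partial_ap_a=\sum_a\partial_{a-\mu}\,p_a=2\sum_ap_a\|a-\mu\|^2.
$$
This proves the identity and shows that $\Div\mu\geq0$.

Let $\phi_r$ be the homothety of ratio $r\in(0,1)$ about a fixed point of $\mathring P$. The vector field $\mu(\phi_r(x))-x$ is smooth on $P$. On the facet $L_j=0$, its product with the inward normal $\nu_j$ is $L_j(\mu(\phi_r(x)))\geq0$. By the divergence theorem,
$$
r^{1-n}\int_{\phi_r(P)}\Div\mu\,dx=\int_P\Div(\mu\circ\phi_r)\,dx\leq n\vol(P).
$$
Now let $r\to1$ and use monotone convergence.
\end{proof}

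\subsection{The bound}
\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{energy} each $f_{ab}$ has finite energy, so Lemma \ref{rayleigh} applies to it. Summing over $a$ and $b$ and using \eqref{means}, we get
\begin{equation}\label{sum}
\lambda_1\left(1-\frac1{N+1}\right)\leq\sum_{a,b}\av|df_{ab}|^2\leq2n.
\end{equation}
This is the required bound.
\end{proof}

\subsection{The equality case}
The first identity below is the one found in \cite[\S4.3]{LS}, where it is written for $b=0$.

\begin{lemma}\label{dual}
Suppose that $\lambda_1=2n(N+1)/N$ and $0\in A$. Then
\begin{align}
\partial_{b-a}\,p_b&=\frac nN&&\text{for all distinct }a,b\in A,\label{slope}\\
\partial_a\,p_b&=\frac nN\,\delta_{ab}&&\text{for all }a,b\in A\setminus\{0\}.\label{basis}
\end{align}
In particular, the $N$ non-zero points of $A$ are linearly independent.
\end{lemma}

\begin{proof}
Equality holds throughout \eqref{sum}, hence in Lemma \ref{rayleigh} for every $f_{ab}$. Let $a\neq b$ and $w=e^{(a-b)\cdot(y+\bi\theta)}$. Since $f_{bb}=p_b$ and $f_{ab}=e^{(t_a-t_b)/2}\,wp_b$, on $\mathring M$ we have
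$$
\Delta p_b=\lambda_1p_b-\frac{2n}N,\qquad\Delta(wp_b)=\lambda_1wp_b.
$$
The function $w$ is holomorphic and $g$ is K\"ahler, so $\Delta w=0$. By the product rule and \eqref{rules},
$$
\Delta(wp_b)=w\,\Delta p_b-2\langle dw,dp_b\rangle=w\left(\Delta p_b+2\,\partial_{b-a}\,p_b\right).
$$
Comparing these three equations gives \eqref{slope}. For $a=b$, \eqref{basis} is \eqref{slope} for the pair $0,b$. For $a\neq b$, it follows from $\partial_ap_b=\partial_bp_b-\partial_{b-a}p_b$. Finally, if $\sum_{a\neq0}s_aa=0$, then differentiating $p_b$ along this vector gives $s_b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
After a lattice translation and a change of basis of $\bZ^n$, we may assume that $0$ is a vertex of $P$ and that the edges leaving it point along the standard basis vectors $e_1,\dots,e_n$. These edges end at lattice points, so $e_1,\dots,e_n\in A$. By Lemma \ref{dual}, $A$ has no other non-zero point. Thus $N=n$, and $P$, being the convex hull of $A$, is the standard simplex.

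By \eqref{basis}, $p_{e_j}-x_j$ is constant. Both terms have mean $1/(n+1)$, so $p_{e_j}=x_j$ for $j=1,\dots,n$, and then $p_0=x_0$. The definition of the $p_a$ and \eqref{FS} give
$$
\frac{\partial u}{\partial x_j}+\frac{t_{e_j}-t_0}2=\frac12\log\frac{p_{e_j}}{p_0}=\frac12\log\frac{x_j}{x_0}=\frac{\partial u_{FS}}{\partial x_j}.
$$
Hence $u-u_{FS}$ is affine, and $g_u$ is the Fubini--Study metric on $\bcp^n$.
\end{proof}

\begin{rem}\label{nonintegral}
The equality $\lambda_1=2n(N+1)/N$ itself forces $P$ to be integral. Indeed, translate so that $0\in A$. Lemma \ref{dual} gives $N\leq n$. With $\phi_r$ as above and $a\neq b$ in $A$, \eqref{slope} gives
$$
\frac{rn}N=p_b(\phi_r(b))-p_b(\phi_r(a))<1
$$
for all $r<1$, so $N=n$. By \eqref{basis}, $\partial_a\mu=a$ for all $a$ in the basis $A\setminus\{0\}$ of $\bR^n$. So $\mu$ is a translation, and since it maps $\mathring P$ into the bounded set $P$, it is the identity. As $\mu$ takes values in the convex hull of $A$, this hull is $P$. After rescaling, we conclude that for any $k$ equality in Theorem \ref{bound} implies that $kP$ is integral and that $(M,k\omega,kg)$ is $\bcp^n$ with the Fubini--Study metric.
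\end{rem}

\end{document}
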